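\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak{S}}
\newcommand{\key}{\kappa}
\newcommand{\qkey}{\mathfrak{Q}}
\newcommand{\Fund}{\mathfrak{F}}
\newcommand{\Mono}{\mathfrak{M}}
\newcommand{\Part}{\mathfrak{L}}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\qKT}{\mathrm{qKT}}

\begin{document}

\title[Polynomial bases and box-adding operators]{Polynomial bases: Schur multiplication by box-adding operators}
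\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Searles's theorem that multiplication by a Schur
polynomial is positive in each of eight bases of the polynomial ring. The
main observation is that the operator which enlarges the rightmost part of a
given size in the index of a Demazure character commutes with the Demazure
operators. This reduces the Littlewood--Richardson rules for Demazure
characters and atoms to a computation with one dominant monomial, and the
rule for quasi-key polynomials follows by grouping terms. We use no skyline
insertion and no earlier product rule for these bases. The same lemmas
recover the positivity poset on the eight bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several bases of $\mathbb{Z}[x_1,\dots,x_n]$, indexed by weak compositions
$a$ of length $n$, come from geometry and representation theory. The oldest
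are the \emph{Demazure characters} $\key_a$ \cite{Dem74}, the \emph{Schubert
polynomials} $\sch_a$ \cite{LS82}, which we index by Lehmer codes, and the
\emph{Demazure atoms} $\atom_a$ \cite{LS90}. Assaf and Searles
\cite{AS17,AS18} added the \emph{monomial slide}, \emph{fundamental slide}
and \emph{quasi-key} polynomials $\Mono_a$, $\Fund_a$ and $\qkey_a$. Searles
\cite{Sea20} introduced the \emph{fundamental particles} $\Part_a$ and
arranged these bases, with the monomials, in the poset $\mathcal{P}$ of
Figure~\ref{fig:poset}. We keep his lettering for the two theorems below.

\begin{figure}[ht]
\[
\begin{tikzcd}
\sch_a \arrow[r] & \key_a \arrow[r] & \qkey_a \arrow[r]\arrow[d] & \Fund_a \arrow[r]\arrow[d] & \Mono_a \arrow[d]\\
 & & \atom_a \arrow[r] & \Part_a \arrow[r] & x^a
\end{tikzcd}
\]
\caption{\label{fig:poset}The poset $\mathcal{P}$. Arrows point from larger to smaller elements.}
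\end{figure}

\begin{thma}[\cite{Sea20}]
Let $\mathcal{B},\mathcal{B}'\in\mathcal{P}$. Every element of $\mathcal{B}$
is a nonnegative combination of elements of $\mathcal{B}'$ exactly when
$\mathcal{B}\ge\mathcal{B}'$.
\end{thma}

The main result of \cite{Sea20}, and our subject, concerns products.

\begin{thmb}[\cite{Sea20}]
Let $\{f_a\}$ be any of the eight bases in $\mathcal{P}$. For every weak
composition $a$ of length $n$ and every partition $\lambda$, the product
$f_a\cdot s_\lambda(x_1,\dots,x_n)$ is a nonnegative integer combination of
the $f_b$.
\end{thmb}

The substantial cases are Demazure characters, atoms and quasi-key
polynomials. For Demazure characters, positivity follows from Mathieu's
filtration theorem \cite{Mat89}. Haglund, Luoto, Mason and van Willigenburg
\cite{HLMvW11b} proved rules for characters and atoms by insertion on skyline
fillings. Later approaches, which also give more general results, use
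insertion on Kohnert diagrams \cite{Ass21}, vertex models \cite{Mil25} and
LLT polynomials \cite{DJL26}. The quasi-key rule of \cite{Sea20} rests on the
atom rule of \cite{HLMvW11b} and on the quasi-key expansion of a Demazure
character from \cite{AS18}. The slide cases are deduced there from the
product rules of \cite{AS17}.

Our proof uses none of these results. Let $U_k$ be the linear operator that
sends $\key_a$ to $\key_b$, where $b$ is obtained by changing the rightmost
part $k-1$ of $a$ to $k$. We show that, as operators on polynomials,
\begin{equation}\label{eq:intro}
s_\lambda(x_1,\dots,x_n)=\sum_{T\in\SSYT(\lambda')}U_T,
\end{equation}
where $U_T$ is the product of the $U_k$ along the reading word of $T$. The
$U_k$ commute with the Demazure operators, so when $\lambda$ is a column it
suffices to test \eqref{eq:intro} on dominant monomials. They satisfy the
Knuth relations, so columns imply all shapes. Each $U_k$ has a nonnegative
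matrix on Demazure characters, on atoms and on quasi-key polynomials, and so
\eqref{eq:intro} covers all three bases. Particles need only standardization,
and one lemma carries positivity from the bottom row of $\mathcal{P}$ to the
bases above it.

Besides basic properties of Demazure operators, we quote the Pieri rule in
the plactic monoid and two classical facts on Schubert polynomials. These are
the nonnegativity of their structure constants, for Theorem~B, and their
positive expansion in Demazure characters, for Theorem~A. They concern only
the basis $\{\sch_a\}$, which we treat exactly as \cite{Sea20} does.

Several ingredients have earlier sources. Passing from a Pieri rule to a
Littlewood--Richardson rule through the Knuth relations is the method of
Fomin and Greene \cite{FG98}. Up to conventions, our box-removing maps are
those in the Pieri rule for quasi-Schur functions \cite{HLMvW11a}, and our
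box-adding maps are those used for noncommutative Schur functions
\cite{BLvW11,Tew14,TvW15,RT19}. We have not found their commutation with
Demazure operators, or the resulting proof, in the literature.
Lemmas~\ref{lem:low} and~\ref{lem:std} are general forms of the row-swapping
and destandardization arguments of \cite{Sea20}.

\subsection{Organization}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:key} proves
\eqref{eq:intro}, and Section~\ref{sec:qkey} deduces the quasi-key rule.
Section~\ref{sec:rest} completes the proof of Theorem~B and then derives
Theorem~A.

\section{Definitions and preliminaries}\label{sec:def}

Write $[n]=\{1,\dots,n\}$ and $s_\lambda=s_\lambda(x_1,\dots,x_n)$. For a weak
composition $a$, let $\supp(a)=\{i:a_i>0\}$ and let $\flatten(a)$ be the
sequence of nonzero parts. Let $a\setminus i$ be $a$ with its $i$th part
deleted. The transposition $\sigma_i$ exchanges $i$ and $i+1$. When $i$ is
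understood, $a^\uparrow$ and $a^\downarrow$ denote $a$ with the pair
$(a_i,a_{i+1})$ sorted into weakly increasing and weakly decreasing order,
respectively. We call $a$ and $x^a$ \emph{dominant} if $a$ is weakly
decreasing.

\subsection{Demazure characters and Demazure atoms}
Put
\[
\partial_i=\frac{1-\sigma_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_ix_i,\qquad
\theta_i=\pi_i-1=x_{i+1}\partial_i .
\]
The operator $\pi_i$ is idempotent. It fixes every polynomial symmetric in
$x_i,x_{i+1}$ and commutes with multiplication by such a polynomial. Set
$\key_\mu=\atom_\mu=x^\mu$ for dominant $\mu$, and
\[
\key_{\sigma_ia}=\pi_i\key_a,\qquad \atom_{\sigma_ia}=\theta_i\atom_a
\qquad\text{when }a_i>a_{i+1}.
\]
Both families are well defined, by the braid relations, and both are bases
\cite{LS90,RS95}. These are the original definitions of the polynomials
described by skyline fillings in \cite{Mas09,Sea20}. We recall that
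$\key_{(0,\dots,0,1^r)}$ is the elementary symmetric polynomial $e_r$, and that
\begin{equation}\label{eq:pi}
\pi_i\key_a=\key_{a^\uparrow},\qquad
\pi_i\atom_a=\sum_{b\,:\,b^\downarrow=a}\atom_b .
\end{equation}
For $a_i\ne a_{i+1}$, \eqref{eq:pi} follows from the definitions and
$\pi_i^2=\pi_i$. For $a_i=a_{i+1}$, write $a=w\mu$ with $\mu$ dominant and $w$
shortest. Then $\sigma_iw=w\sigma_j$ with $\mu_j=\mu_{j+1}$, so
$\pi_i\pi_wx^\mu=\pi_w\pi_jx^\mu=\pi_wx^\mu$ and
$\theta_i\theta_wx^\mu=\theta_w\theta_jx^\mu=0$.

Since the $\key_a$ span, we have the following.

\begin{lemma}\label{lem:test}
Two linear operators that commute with every $\pi_i$ and agree on dominant
monomials are equal.\qed
\end{lemma}

\subsection{Slide polynomials and fundamental particles}
Let $\supp(a)=\{p_1<\dots<p_\ell\}$. A \emph{lowering} of $a$ is a weak
composition $c$ of the same length such that $\flatten(c)=\flatten(a)$ and,
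for each $t$, the $t$th nonzero part of $c$ is in a position at most $p_t$.
Equivalently, $\flatten(c)=\flatten(a)$ and $c$ dominates $a$. Let $\Low(a)$
be the set of lowerings, and for any family $\{g_a\}$ put
\[
\widehat g_a=\sum_{c\in\Low(a)}g_c .
\]
If $\{g_a\}$ is a basis then so is $\{\widehat g_a\}$, by triangularity.

Consider weakly increasing sequences $i_1\le\dots\le i_N$ in $[n]$, cut into
consecutive blocks of sizes $a_{p_1},\dots,a_{p_\ell}$, which increase
strictly from each block to the next. The \emph{fundamental particle}
$\Part_a$ is the sum of $x_{i_1}\cdots x_{i_N}$ over the sequences whose
$t$th block ends in $p_t$ for every $t$. The exponents that occur are the
fixed slides of \cite{Sea20}. The \emph{fundamental slide polynomial}
$\Fund_a$ is the same sum with the $t$th block ending in a number at most
$p_t$. The \emph{monomial slide polynomial} $\Mono_a$ is the sum of $x^c$ over
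$c\in\Low(a)$. The particles are unitriangular in the monomials, and by
definition
\begin{equation}\label{eq:hats}
\Fund_a=\widehat{\Part}_a,\qquad \Mono_a=\widehat{x^a}.
\end{equation}

\subsection{Quasi-key polynomials}
The diagram $D(a)$ has $a_i$ left-justified boxes in row $i$, with row $1$ at
the bottom.

\begin{definition}[\cite{AS18,Sea20}]\label{def:qkt}
A \emph{quasi-key tableau} of shape $a$ is a filling of $D(a)$ by positive
integers in which each row is weakly decreasing, the entries of row $i$ are
at most $i$, and the first column increases upward. In addition, for any two
rows $p=(p_1,p_2,\dots)$ and $q=(q_1,q_2,\dots)$ with $p$ below $q$, and any
column $c$ meeting both, we require:
\begin{enumerate}
\item $p_c\ne q_c$;
\item if $q_c<p_c$, then $p_{c+1}$ exists and $q_c<p_{c+1}$;
\item if $q$ is strictly longer than $p$, then $p_c<q_{c+1}$.
\end{enumerate}
The \emph{quasi-key polynomial} $\qkey_a$ is the sum of $x^{\wt(T)}$ over
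these tableaux, where $\wt(T)_i$ counts the entries $i$.
\end{definition}

Let $\qKT^{(1)}(a)$ be the set of those in which each nonempty row $i$ begins
with $i$, and let $\qkey^{(1)}_a$ be its generating function. Moving every
row to the height given by its first entry shows that
\begin{equation}\label{eq:q1}
\qkey_a=\widehat{\qkey^{(1)}_a}.
\end{equation}

\subsection{The plactic monoid}
The plactic monoid is generated by the positive integers subject to the Knuth
relations
\[
ikj=kij\quad(i\le j<k),\qquad jik=jki\quad(i<j\le k).
\]
Let $\SSYT(\lambda)$ be the set of semistandard Young tableaux of shape
$\lambda$, with no bound on the entries. The \emph{reading word} of a tableau
lists its rows from left to right, starting with the last row and ending with
the first. Let $S_\lambda$ be the sum of the reading words over
$\SSYT(\lambda)$. The plactic Pieri rule \cite[\S2.2]{Ful97}, iterated, gives
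\begin{equation}\label{eq:plactic}
S_{(\rho_1)}\cdots S_{(\rho_m)}=\sum_\lambda K_{\lambda\rho}\,S_\lambda
\end{equation}
for every partition $\rho$, where $(K_{\lambda\rho})$ is the unitriangular
Kostka matrix.

\section{A Littlewood--Richardson rule for Demazure characters and atoms}\label{sec:key}

\subsection{Box-adding operators}

\begin{definition}
For $k\ge1$, let $u_k(a)$ be obtained from $a$ by changing its rightmost part
$k-1$ to $k$. Let $d_k(a)$ be obtained by changing its rightmost part $k$ to
$k-1$. Each is undefined if there is no such part, and a polynomial with an
undefined index is zero. Define a linear operator $U_k$ by
$U_k\key_a=\key_{u_k(a)}$.
\end{definition}

\begin{lemma}\label{lem:dom}
Let $\mu$ be dominant and $B_k=\{j:\mu_j=k-1\}$. For $r_1,\dots,r_m\ge0$,
\[
U_1^{r_1}U_2^{r_2}\cdots U_m^{r_m}\,x^\mu=x^\mu\prod_{k=1}^m e_{r_k}(x_j:j\in B_k).
\]
\end{lemma}

\begin{proof}
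Larger indices act first, so no part is raised twice. Both sides vanish if
some $r_k>|B_k|$. Otherwise the left side is $\key_a$, where $a$ is $\mu$ with
the last $r_k$ parts of each interval $B_k$ raised by $1$. Raising the first
$r_k$ parts instead gives a dominant $\nu$, and $\key_a$ is obtained from
$x^\nu$ by operators $\pi_i$ with $i,i+1$ in a common interval. These commute
with multiplication by $x^\mu$ and by the variables of the other intervals.
On $B_k$ they turn the product of the first $r_k$ variables into
$\key_{(0,\dots,0,1^{r_k})}=e_{r_k}$.
\end{proof}

\begin{lemma}\label{lem:commute}
The operator $U_k$ commutes with every $\pi_i$, and
\begin{equation}\label{eq:Uatom}
U_k\atom_a=\sum_{b\,:\,d_k(b)=a}\atom_b .
\end{equation}
\end{lemma}

\begin{proof}
Sorting positions $i,i+1$ does not affect whether the rightmost part of a
given size lies in one of them. Raising the last $k-1$ of a weakly increasing
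pair leaves it weakly increasing, and lowering the last $k$ of a weakly
decreasing pair leaves it weakly decreasing. Hence
\[
u_k(a^\uparrow)=u_k(a)^\uparrow,\qquad d_k(b^\downarrow)=d_k(b)^\downarrow .
\]
By \eqref{eq:pi}, the first identity says that $U_k$ commutes with $\pi_i$.
The second says the same of the operator $U_k'$ defined by the right side of
\eqref{eq:Uatom}.

It remains to compare $U_k$ and $U'_k$ on a dominant $x^\mu$. Let
$\varepsilon_j$ be the $j$th unit vector. The solutions of $d_k(b)=\mu$ are
$b=\mu+\varepsilon_j$ for $j\in B_k$. The first of these is dominant, and
$\theta_j(x^\mu x_j)=x^\mu x_{j+1}$ for $j,j+1\in B_k$, so
$\atom_{\mu+\varepsilon_j}=x^\mu x_j$ for all $j\in B_k$. Thus
$U_k'x^\mu=x^\mu\sum_{j\in B_k}x_j$, which is $U_kx^\mu$ by
Lemma~\ref{lem:dom}. Now apply Lemma~\ref{lem:test}.
\end{proof}

\begin{lemma}\label{lem:knuth}
The operators $U_k$ satisfy the Knuth relations.
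\end{lemma}

\begin{proof}
For $|j-k|\ge2$, the maps $u_j$ and $u_k$ involve different part sizes and so
commute. This leaves
\[
u_ku_{k+1}u_k=u_{k+1}u_ku_k,\qquad u_{k+1}u_ku_{k+1}=u_{k+1}u_{k+1}u_k .
\]
Let $P$ and $R$ be the sets of positions of the parts $k-1$ and $k$. Both
sides of the first relation are defined exactly when $|P|\ge2$. Both raise
the parts at the two largest elements of $P$, and the part at the largest
element of $R\cup\{\max P\}$. Both sides of the second are defined exactly
when $P$ and $R$ are nonempty. Both raise the part at $\max P$, and the parts
at the two largest elements of $R\cup\{\max P\}$, one of which is $\max R$.
In each description, a position named twice is raised twice.
\end{proof}

\subsection{Littlewood--Richardson rule}
For a tableau $T$ with reading word $w_1\cdots w_m$, put
\[
U_T=U_{w_1}\cdots U_{w_m},\qquad u_T=u_{w_1}\circ\dots\circ u_{w_m},\qquad
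d_T=d_{w_m}\circ\dots\circ d_{w_1}.
\]
Since $U_k$ raises degree by one and kills polynomials of degree less than
$k-1$, the sums below are finite on any given polynomial.

\begin{theorem}\label{thm:main}
Multiplication by $s_\lambda$ is the operator $\sum_{T\in\SSYT(\lambda')}U_T$.
In particular,
\[
\key_a\cdot s_\lambda=\sum_{T\in\SSYT(\lambda')}\key_{u_T(a)},\qquad
\atom_a\cdot s_\lambda=\sum_{T\in\SSYT(\lambda')}\ \sum_{b\,:\,d_T(b)=a}\atom_b .
\]
\end{theorem}

\begin{proof}
Write $S_\lambda(U)=\sum_{T\in\SSYT(\lambda)}U_T$. Summing
Lemma~\ref{lem:dom} over $r_1+r_2+\dots=r$ gives
$S_{(r)}(U)\,x^\mu=e_r\,x^\mu$ for dominant $\mu$. Both $S_{(r)}(U)$ and
multiplication by $e_r$ commute with every $\pi_i$, so they are equal by
Lemma~\ref{lem:test}. By Lemma~\ref{lem:knuth} we may substitute the $U_k$
into \eqref{eq:plactic}, and obtain
\[
\sum_\lambda K_{\lambda\rho}\,S_\lambda(U)=e_{\rho_1}\cdots e_{\rho_m}
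=\sum_\lambda K_{\lambda\rho}\,s_{\lambda'} .
\]
Inverting the Kostka matrix gives $S_\lambda(U)=s_{\lambda'}$. The two
expansions now follow from the definition of $U_k$ and from \eqref{eq:Uatom}.
\end{proof}

\begin{example}
The weakly increasing words of length two that act on $(1,0,2)$ are $12$,
$13$ and $23$. Hence $\key_{102}\cdot s_{11}=\key_{212}+\key_{113}+\key_{203}$.
The coefficient of $\atom_{0214}$ in $\atom_{0103}\cdot s_{21}$ is $2$, from
the tableaux with reading words $412$ and $214$.
\end{example}

\section{A Littlewood--Richardson rule for quasi-key polynomials}\label{sec:qkey}

\subsection{Demazure atom expansion}
We need the following identity of \cite{Sea20}. It is sometimes taken as the
definition of $\qkey_a$, as in \cite{PS19}, and a reader who does so needs
nothing from this subsection for the quasi-key rule. We derive it directly
from Definition~\ref{def:qkt}.

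\begin{proposition}\label{prop:atom}
For every $a$ we have $\qkey^{(1)}_a=\atom_a$, and hence
$\qkey_a=\widehat{\atom}_a$.
\end{proposition}

The proof uses one step of the thread decomposition of \cite{AS18}, which is
also a step of a multiline queue \cite{FM07} without wrapping. Checking Hecke
relations one step at a time is the approach of \cite{CMW22}; see \cite{MNS26}
for atoms in that language.

Given $C\subseteq[n]$ and a weak composition $a$, \emph{serve} the indices
$j\in\supp(a)$ in order of decreasing $a_j$, breaking ties by increasing $j$.
Each index $j$ takes the least element of $C$ that is at least $j$ and not yet
taken. If every index succeeds, define $b=\Phi_C(a)$ as follows: $b_i=a_j+1$
if $j$ takes $i$, $b_i=1$ if $i\in C$ is not taken, and $b_i=0$ if
$i\notin C$. Write $x^C=\prod_{i\in C}x_i$.

\begin{proof}
Both families equal $1$ at the zero composition, so by induction on degree it
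is enough to show that both satisfy
\begin{equation}\label{eq:rec}
g_b=x^C\sum_{a\,:\,\Phi_C(a)=b}g_a,\qquad C=\supp(b).
\end{equation}

\emph{Tableaux.} View an element of $\qKT^{(1)}(b)$ as a set of weakly
decreasing rows with distinct first entries, where the row starting with $i$
has length $b_i$. Read the entry after the end of a row as $0$. Say that $p$
\emph{precedes} $q$ if $p$ is longer, or if the lengths agree and $p_1<q_1$.
We claim that conditions (1)--(3) amount to
\begin{equation}\label{eq:star}
q_c\notin[p_{c+1},p_c]\quad\text{whenever $p$ precedes $q$ and $q_c$ exists.}
\end{equation}
Under \eqref{eq:star}, an inequality $q_c<p_c$ forces $q_c<p_{c+1}$, hence
$q_{c+1}<p_{c+1}$, and so on to the end of $q$. In that case $p$ is strictly
longer. In particular, rows of equal length compare the same way in every
column. Now let $p$ precede $q$. If $p$ is the lower row, \eqref{eq:star}
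restates (1) and (2), and (3) is vacuous. If $p$ is the higher row, (3) says
that $q_c<p_{c+1}$ for all $c$. This implies (1) and (2), and by the
propagation just noted it is equivalent to \eqref{eq:star}. The claim follows.

Deleting the first column preserves precedence among the surviving rows, so it
gives an element of some $\qKT^{(1)}(a)$. For $c=1$, condition \eqref{eq:star}
is automatic if $p$ has length one. Otherwise it says that $p_1$ is the least
element of $C$ that is at least $p_2$ and does not start a preceding row. So
the first column is recovered by serving, and $\Phi_C(a)=b$. Conversely, if
$\Phi_C(a)=b$, serving attaches the column $C$ to any element of
$\qKT^{(1)}(a)$. This preserves precedence, because of two rows of equal
length the lower is served first and takes the smaller element. The result
therefore satisfies \eqref{eq:star}. This proves \eqref{eq:rec} for
$\qkey^{(1)}$.

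\emph{Atoms.} We induct on the sum of the elements of $C$. If $C=[m]$, then
$\Phi_C(a)$ is defined only when $\supp(a)\subseteq C$, and each index takes
itself. So \eqref{eq:rec} reads $\atom_b=x_1\cdots x_m\,\atom_{b-(1^m,0^{n-m})}$.
This holds because only $\theta_1,\dots,\theta_{m-1}$ are needed to build
$\atom_b$, and they commute with $x_1\cdots x_m$.

Otherwise choose $i\notin C$ with $i+1\in C$, and let $C'=\sigma_iC$. We claim
that
\begin{equation}\label{eq:swap}
\Phi_C(a)=b\iff\Phi_{C'}(a^\downarrow)=\sigma_ib .
\end{equation}
As $i\notin C$, the indices $i$ and $i+1$ have the same options in $C$, so
$\Phi_C(a)=\Phi_C(a^\downarrow)$. In $a^\downarrow$, the index $i+1$ is served
after $i$, if at all. Moving the element $i+1$ of $C$ down to $i$ changes the
options only of the index $i+1$. But that element is the first choice of the
index $i$, so it is already taken when $i+1$ is served. This proves
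\eqref{eq:swap}.

By induction $\atom_{\sigma_ib}=x^{C'}f$, where $f$ is the sum of the $\atom_a$
with $\Phi_{C'}(a)=\sigma_ib$. Since $\theta_ix_i=x_{i+1}\pi_i$ as operators,
\[
\atom_b=\theta_i(x^{C'}f)=x^C\pi_if
=x^C\sum_{a\,:\,\Phi_{C'}(a^\downarrow)=\sigma_ib}\atom_a
\]
by \eqref{eq:pi}. By \eqref{eq:swap} this is \eqref{eq:rec}. The last
assertion of the proposition follows from \eqref{eq:q1}.
\end{proof}

\subsection{Littlewood--Richardson rule}
Let $m(c,b)$ be integers indexed by pairs of weak compositions of a common,
arbitrary length, with finitely many nonzero for each $c$. Call $m$
\emph{local} if, whenever $b_i=0$,
\[
m(c,b)=\begin{cases}m(c\setminus i,\,b\setminus i)&\text{if }c_i=0,\\
0&\text{if }c_i>0.\end{cases}
\]
For $a$ of length $n$, call a pair $(c,b)$ \emph{$a$-highest} if
$c\in\Low(a)$ and there is no $i<n$ with $b_i>0=b_{i+1}$ and
$\sigma_ic\in\Low(a)$.

\begin{lemma}\label{lem:low}
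If $m$ is local, then for any family $\{h_b\}$,
\[
\sum_{c\in\Low(a)}\sum_b m(c,b)\,h_b=\sum_{(c,b)\ a\text{-highest}}m(c,b)\,\widehat h_b .
\]
\end{lemma}

\begin{proof}
Only pairs with $\supp(c)\subseteq\supp(b)$ contribute. Such a pair is
determined by $\supp(b)=\{q_1<\dots<q_r\}$ and the restrictions $\gamma,\beta$
of $c,b$ to this set, and $m(c,b)=m(\gamma,\beta)$. Fix $\gamma$ and $\beta$
with $\flatten(\gamma)=\flatten(a)$. The condition $c\in\Low(a)$ puts upper
bounds on some of the $q_j$. The increasing sequences $q$ in $[n]$ that obey
these bounds are closed under componentwise maximum. So, if any exist, they
are all the increasing sequences lying componentwise below a single $q^*$.
Their total contribution is $m(\gamma,\beta)\widehat h_{b^*}$, where $b^*$
corresponds to $q^*$.

A pair is $a$-highest exactly when no single $q_j$ can be increased by $1$
within this set of sequences. This holds for $q^*$. It fails for any other
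$q$, since the last $q_j$ with $q_j<q_j^*$ can be increased.
\end{proof}

\begin{theorem}\label{thm:qkey}
We have $\qkey_a\cdot s_\lambda=\sum_bC_{a,\lambda}^b\,\qkey_b$, where
$C_{a,\lambda}^b$ is the number of $T\in\SSYT(\lambda')$ such that $d_T(b)$ is
defined and $(d_T(b),b)$ is $a$-highest.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the coefficient of $\atom_b$ in
$\atom_c\cdot s_\lambda$ is $m(c,b)=\#\{T:d_T(b)=c\}$. The maps $d_k$ ignore
zero parts, so $m$ is local. Apply Lemma~\ref{lem:low} and
Proposition~\ref{prop:atom}.
\end{proof}

\begin{example}
Let $a=(1,0,0)$ and $\lambda=(1)$. We have $d_k(b)\in\Low(a)$ for
$(k,b)=(2,200)$, $(1,101)$ and $(1,110)$. Only the first two give $a$-highest
pairs, so $\qkey_{100}\cdot s_1=\qkey_{200}+\qkey_{101}$.
\end{example}

\begin{remark}
By \cite[Theorem~4.1]{HLMvW11b}, the same coefficient $m(c,b)$ counts
Littlewood--Richardson skew skyline tableaux of shape $b/c$. Such a tableau is
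highest-weight in the sense of \cite{Sea20} exactly when $(c,b)$ is
$a$-highest. So Theorem~\ref{thm:qkey} agrees, pair by pair, with the rule
stated there. We do not use this comparison.
\end{remark}

\section{Fundamental particles and the remaining bases}\label{sec:rest}

\subsection{Littlewood--Richardson rule}
The next lemma is standardization as in \cite{Ges84}, with some entries held
fixed. Further product rules for particles appear in \cite{HN24}.

Let $D$ be a finite set of boxes in columns $1,2,\dots$. A \emph{filling} is a
map $F\colon D\to[n]$ with no repeated entry in a column. List the boxes by
increasing entry, taking equal entries from right to left. Cut this list into
\emph{runs}, the maximal segments along which the boxes move strictly left.

\begin{lemma}\label{lem:std}
Let $X$ be a set of fillings defined by a Boolean combination of conditions of
two kinds: $F(v)=j$, with $v$ in column $1$; and $F(v)<F(w)$, with $v$ weakly
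left of $w$. Then
\[
\sum_{F\in X}x^{\wt(F)}=\sum_{\substack{F\in X\\ F\text{ constant on each run}}}\Part_{\wt(F)} .
\]
\end{lemma}

\begin{proof}
Call two fillings equivalent if they have the same list and the same entry in
the last box of each run. The fillings with a given list are the maps that
increase weakly along it and strictly between runs. So each class has exactly
one member $F$ that is constant on runs, and its generating function is
$\Part_{\wt(F)}$ by definition. A box in column $1$ ends its run. For $v$
weakly left of $w$, we have $F(v)<F(w)$ exactly when $v$ comes before $w$ in
the list. Hence $X$ is a union of classes.
\end{proof}

\begin{theorem}\label{thm:particle}
Place the Young diagram of $\lambda$ to the right of $D(a)$. Let $X$ be the
set of fillings in which the rows of both diagrams weakly decrease, the
columns of $\lambda$ strictly decrease, and each nonempty row $i$ of $D(a)$
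begins with $i$ and has first entry less than all entries in higher rows of
$D(a)$. Then $\Part_a\cdot s_\lambda$ is the sum of $\Part_{\wt(F)}$ over the
$F\in X$ that are constant on each run.
\end{theorem}

\begin{proof}
The fillings of $\lambda$ are the reverse tableaux, which generate
$s_\lambda$. The fillings of $D(a)$, read from right to left and from bottom
to top, are the sequences defining $\Part_a$. Every condition is of a kind
allowed in Lemma~\ref{lem:std}, or is the negation of one.
\end{proof}

\begin{lemma}\label{lem:lift}
Let each of $\{g_a\}$ and $\{h_a\}$ be one of the three bases in the bottom
row of $\mathcal{P}$, and fix $\lambda$. If $g_c\cdot s_\lambda$ is positive
in $\{h_b\}$ for all $c$ of all lengths, then $\widehat g_a\cdot s_\lambda$ is
positive in $\{\widehat h_b\}$ for all $a$.
\end{lemma}

\begin{proof}
In each of the three bases, setting $x_i=0$ kills the element indexed by $c$
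if $c_i>0$. If $c_i=0$, it gives the element indexed by $c\setminus i$ in the
other variables. This is clear for monomials and particles. For atoms it
follows from Proposition~\ref{prop:atom}, since \eqref{eq:star} involves only
the relative order of entries. Setting $x_i=0$ in
$g_c\cdot s_\lambda=\sum_bm(c,b)h_b$ therefore shows that $m$ is local, and
Lemma~\ref{lem:low} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorems~\ref{thm:main}, \ref{thm:qkey} and~\ref{thm:particle} cover Demazure
characters, atoms, quasi-key polynomials and particles. The claim for
monomials is clear. The two slide bases follow from \eqref{eq:hats} and
Lemma~\ref{lem:lift} with $g=h$. Finally, $s_\lambda$ is either zero or the
Schubert polynomial with code $(\lambda_n,\dots,\lambda_1)$. The structure
constants of Schubert polynomials count the points in intersections of three
general translates of Schubert varieties in a flag variety, so they are
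nonnegative \cite{Kle74}, \cite[Chapter~10]{Ful97}.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem A]
The vertical arrows are \eqref{eq:hats} and Proposition~\ref{prop:atom}.
Particles are sums of monomials. Atoms are sums of particles by
Lemma~\ref{lem:std} applied to $\qKT^{(1)}(a)$, because \eqref{eq:star} says
that $q_c<p_{c+1}$ or $p_c<q_c$. Lemma~\ref{lem:lift} with $\lambda=\emptyset$
then gives the arrows $\qkey\to\Fund\to\Mono$. Every Schubert polynomial is a
sum of Demazure characters by \cite{LS90,RS95}.

For $\key\to\qkey$, note that the matrix \eqref{eq:Uatom} is local, so $U_k$
preserves quasi-key positivity by Lemma~\ref{lem:low}. Now
\[
\key_{(a_1,\dots,a_n)}=U_{a_n}\cdots U_2U_1\,\key_{(a_1,\dots,a_{n-1},0)} .
\]
Appending a zero to the index changes neither a Demazure character nor a
quasi-key polynomial, so the claim follows by induction on $n$.

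Conversely, suppose $\mathcal{B}\not\ge\mathcal{B}'$. By inspection of
Figure~\ref{fig:poset}, one of the pairs $(\key,\sch)$, $(\qkey,\key)$,
$(\atom,\Mono)$, $(\Fund,\atom)$, $(\Mono,\Part)$ has its first member weakly
above $\mathcal{B}$ and its second weakly below $\mathcal{B}'$. If
$\mathcal{B}$ expanded positively in $\mathcal{B}'$, the first member would
expand positively in the second. This contradicts the identities
\begin{gather*}
\key_{101}=\sch_{101}-\sch_{200},\qquad \qkey_{12}=\key_{12}-\key_{21},\qquad
\atom_{01}=\Mono_{01}-\Mono_{10},\\
\Fund_{13}=\atom_{13}-\atom_{22},\qquad \Mono_{02}=\Part_{02}+\Part_{20}-\Part_{11},
\end{gather*}
of which the last three are from \cite{Sea20}.
\end{proof}

\end{document}
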